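\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\fol{\mathscr{F}}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[On the $C^1$ invariance of the Milnor number]{On the $C^1$ invariance of the Milnor number of non-isolated singularities of holomorphic foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of a theorem of Fern\'andez-P\'erez, Costa and Rosas Baz\'an: the Milnor number of a one-dimensional holomorphic foliation on a threefold, at a compact connected component of the singular set, is invariant under $C^1$ equivalences that preserve the orientations of the manifold and of the leaves. The proof uses no characteristic classes, and it removes the cohomological hypothesis of the original statement.
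\end{abstract}
\maketitle

\section{Introduction}

The Milnor number of an isolated singularity of a one-dimensional holomorphic foliation is a topological invariant, by a theorem of Camacho, Lins Neto and Sad \cite[Theorem A]{CSL}. Fern\'andez-P\'erez, Costa and Rosas Baz\'an \cite{FCR}, adapting Parusi\'nski's work on hypersurfaces \cite{parusinski}, attached a Milnor number $\mu(\fol,C)$ to every compact connected component $C$ of the singular set of such a foliation $\fol$. Their main result \cite[Theorem 6.1]{FCR} says that, in dimension three, $\mu(\fol,C)$ is invariant under $C^1$ equivalences preserving the orientations of the manifold and of the leaves, provided that $C$ has arbitrarily small neighborhoods $V$ with $H^1(V,\Z)=0$. The result is quoted in later work on this number \cite{CC,CCS}, and we know of no other proof of it.

The number $\mu(\fol,C)$ counts the zeros of a section of $TM\otimes T^*_{\fol}$, so two equivalent foliations must be compared on both factors. In \cite{FCR}, the tangent bundles of the manifolds are compared by deforming the derivative of the equivalence to its complex-linear part. This rests on a determinant computation and on the connectedness of the set of limits of tangent lines at a singular point. The line bundles are compared by means of the topological invariance of the Chern class of $T_\fol$, a theorem of G\'omez-Mont, Seade and Verjovsky \cite{GSV}. The two isomorphisms so obtained are unrelated, so they match the sections only up to a function with values in $\C^*$. The hypothesis on $H^1$ serves to deform this function to a constant.

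Our aim is to give a simpler proof. The main observation is that the first isomorphism already determines the second one outside $C$. Since $C$ has codimension at least two, a partition of unity corrects this second isomorphism near $C$ so that it extends across $C$. The two sections then \emph{coincide} outside a compact set, and there is nothing left to deform. The theorem of \cite{GSV}, the classification of line bundles and the hypothesis on $H^1$ all become unnecessary. In particular, the result (Theorem \ref{main}) now covers smooth curves $C$ of positive genus.

From \cite{FCR} we keep the idea of transporting the section by the complex-linear part of the derivative, and of using two limits of tangent lines to see that this part is invertible. We find these lines by cutting with a hypersurface, and we prove invertibility without deformations or determinants. The extension statement that we use (Proposition \ref{extension}) is a standard fact of obstruction theory, for which we include a direct proof.

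Section \ref{foliations} fixes the notation, and Section \ref{milnor} recalls the definition of the Milnor number. Section \ref{example} contains an example, not needed for the proof, which shows that the theorem fails in dimension four. The whole proof is in Section \ref{invariance}.

\section{Foliations and their equivalences}\label{foliations}

A one-dimensional holomorphic foliation $\fol$ on a complex manifold $M$ is given by a holomorphic line bundle $T_\fol$ and a holomorphic section $s$ of
\[
TM\otimes T^*_\fol=\Hom(T_\fol,TM)
\]
whose zero set $\sing(\fol)$ has codimension at least two. In a local frame of $T_\fol$, the section $s$ is a holomorphic vector field, which is said to \emph{generate} $\fol$. At a regular point $x$, the map $s_x$ is an isomorphism from the fiber of $T_\fol$ onto the complex line $T_x\fol\subset T_xM$ tangent to the leaf.

A \emph{$C^1$ equivalence} between $\fol$ and a foliation $\fol'$ on $M'$ is a $C^1$ diffeomorphism $\phi\colon M\to M'$ that sends $\sing(\fol)$ onto $\sing(\fol')$ and leaves onto leaves. Thus $d\phi(T_x\fol)=T_{\phi(x)}\fol'$ at every regular point $x$. Complex vector spaces, manifolds and leaves always carry their complex orientations.

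\section{The Milnor number of a compact component}\label{milnor}

Let $E$ be a complex vector bundle of rank $n$ over an $n$-dimensional complex manifold $U$, and let $\sigma$ be a continuous section of $E$ with compact zero set. We write $\ind_U(\sigma)$ for the intersection number of $\sigma$ with the zero section. It is computed by perturbing $\sigma$ on a compact set until it has finitely many zeros, and adding their local degrees. We use its two basic properties.
\begin{enumerate}
\item[(a)] It is constant along a homotopy of sections whose zeros stay in a fixed compact set. In particular, by linear interpolation, two sections that agree outside a compact set have the same intersection number.
\item[(b)] It is preserved by a continuous isomorphism of complex vector bundles covering an orientation preserving diffeomorphism, since local degrees are preserved.
\end{enumerate}

\begin{definition}[{\cite[Definition 3.1]{FCR}}]
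Let $C$ be a compact connected component of $\sing(\fol)$. The \emph{Milnor number} of $\fol$ at $C$ is $\mu(\fol,C)=\ind_U(s)$, where $U$ is any open set with $U\cap\sing(\fol)=C$.
\end{definition}

\section{An example}\label{example}

It is noted in \cite[Remark 6.6]{FCR} that the argument given there is confined to dimension three. The following example shows that the statement itself does not extend to arbitrary dimension.

\begin{example}
For $k=\pm1$, let $\pi\colon M_k\to\P^m$ be the total space of $\mathcal O(k)\oplus\mathcal O(k)$, and put $H=\pi^*\mathcal O(k)$. A local frame of $\mathcal O(k)$ gives coordinates $(x,y)$ on the fibers. The vector fields
\[
x^2\frac{\partial}{\partial x}+y^2\frac{\partial}{\partial y}
\]
define a foliation $\fol_k$ with $T^*_{\fol_k}=H$, whose singular set is the zero section $C_k$. In a smooth splitting
\[
TM_k\otimes H\simeq H^{2}\oplus H^{2}\oplus\pi^*\big(T\P^m(k)\big)
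\]
we have $s=(x^2,y^2,0)$. Let $\eta$ be a smooth section of $T\P^m(k)$ transverse to the zero section. The zeros of the homotopy $(x^2,y^2,t\,\pi^*\eta)$ stay in $C_k$. Hence, by (a) and the Euler sequence,
\[
\mu(\fol_k,C_k)=4\int_{\P^m}c_m\big(T\P^m(k)\big)
=4\int_{\P^m}\frac{(1+(k+1)\alpha)^{m+1}}{1+k\alpha},
\]
where $\alpha$ is the hyperplane class. This equals $4(2^{m+1}-1)$ for $k=1$, and $4$ for $k=-1$.

As a smooth manifold, $M_k$ is the quotient of $S^{2m+1}\times\C^2$ by the circle action $t\cdot(z,w)=(tz,t^kw)$. The formula $\phi[z,w]=[\bar z,w]$ defines a diffeomorphism $M_1\to M_{-1}$ that covers the complex conjugation of $\P^m$. In the coordinates $(x,y)$ it acts on each fiber as multiplication by a complex scalar. So $\phi$ is an equivalence between $\fol_1$ and $\fol_{-1}$ that preserves the orientation of the leaves. It preserves the orientation of the manifolds exactly when $m$ is even.

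For $m=2$, both orientations are preserved and $C_k$ has arbitrarily small simply connected neighborhoods, but the two foliations on fourfolds have Milnor numbers $28$ and $4$. For $m=1$, the Milnor numbers are $12$ and $4$, so in dimension three the hypothesis on the orientation of the manifolds cannot be dropped.
\end{example}

\section{$C^1$ invariance of the Milnor number}\label{invariance}

The following statement is \cite[Theorem 6.1]{FCR} without the hypothesis on the neighborhoods of $C$.

\begin{theorem}\label{main}
Let $\fol$ and $\fol'$ be one-dimensional holomorphic foliations on three-dimensional complex manifolds $M$ and $M'$, with singular sets of codimension at least two. Let $\phi\colon M\to M'$ be a $C^1$ equivalence between them that preserves the orientations of the manifolds and of the leaves. Then, for every compact connected component $C$ of $\sing(\fol)$,
\[
\mu(\fol,C)=\mu(\fol',\phi(C)).
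\]
\end{theorem}

Let $g\colon TM\to TM'$ be the complex-linear part of $d\phi$, that is,
\begin{equation}\label{g}
g(u)=\tfrac12\big(d\phi(u)-i\,d\phi(iu)\big).
\end{equation}
It is a continuous map of complex vector bundles covering $\phi$. We deduce the theorem from two propositions, which are proved afterwards.

\begin{proposition}\label{invertible}
Under the hypotheses of Theorem \ref{main}, the map $g_p\colon T_pM\to T_{\phi(p)}M'$ is invertible at every $p\in\sing(\fol)$.
\end{proposition}

\begin{proposition}\label{extension}
Let $C$ be a compact analytic subset of codimension at least two in a complex manifold $U$, and let $\Lambda$ be a continuous complex line bundle on $U$. Let $\theta$ be a nowhere zero continuous section of $\Lambda$ over $U\setminus C$. Then $\Lambda$ has a nowhere zero continuous section $\tilde\theta$ over $U$ that agrees with $\theta$ outside a compact subset of $U$.
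\end{proposition}

\subsection{Proof of Theorem \ref{main}}
Let $s$ and $s'$ be sections defining $\fol$ and $\fol'$. By Proposition \ref{invertible}, there is an open set $U$ with $U\cap\sing(\fol)=C$ on which $g$ is invertible. If $x\in U\setminus C$ and $u\in T_x\fol$, both terms of \eqref{g} lie in the complex line $T_{\phi(x)}\fol'$. So $g$ maps $T_x\fol$ onto $T_{\phi(x)}\fol'$, and the equation
\begin{equation}\label{theta}
g_x\circ s_x=s'_{\phi(x)}\circ\theta_x
\end{equation}
defines a nowhere zero continuous section $\theta$ of $\Lambda=\Hom(T_\fol,\phi^*T_{\fol'})$ over $U\setminus C$. Take $\tilde\theta$ as in Proposition \ref{extension}. Then
\[
\Hom(T_\fol,TM)|_U\longrightarrow\Hom(T_{\fol'},TM')|_{\phi(U)},
\qquad \sigma\longmapsto g\circ\sigma\circ\tilde\theta^{-1},
\]
is an isomorphism of complex vector bundles covering $\phi$. By \eqref{theta}, it takes $s$ to a section that agrees with $s'$ outside a compact subset of $\phi(U)$. Properties (a) and (b) give $\ind_U(s)=\ind_{\phi(U)}(s')$.\qed

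\subsection{Proof of Proposition \ref{invertible}}
Use holomorphic coordinates at $p$ and $\phi(p)$ to identify all tangent spaces with $\C^3$. Put $A=d\phi_p$, and let $v$ generate $\fol$ near $p$. By a \emph{limit direction} we mean a limit of vectors $w_k=v(p_k)/|v(p_k)|$, where the $p_k$ are regular points tending to $p$.

The kernel of any complex-linear form $\ell$ contains a limit direction. Indeed, the holomorphic function $\ell\circ v$ vanishes at $p$, so its zero set has dimension at least two at $p$. Since $\dim\sing(\fol)\le1$, this zero set contains regular points $p_k\to p$, and a subsequence of the unit vectors $w_k\in\ker\ell$ converges. Choose a limit direction $u_1$, and then a limit direction $u_2$ in a complex plane that does not contain $u_1$. They span a complex plane $P=\C u_1\oplus\C u_2$.

Every limit direction $u=\lim w_k$ satisfies
\begin{equation}\label{tau}
A(iu)=\tau A(u)\quad\text{for some $\tau\in\C$ with $\operatorname{Im}\tau>0$}.
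\end{equation}
In fact, $d\phi_{p_k}(iw_k)=\tau_k\,d\phi_{p_k}(w_k)$ with $\operatorname{Im}\tau_k>0$, because $\phi$ preserves the leaves and their orientation. Since $d\phi$ is continuous and $A(u)\neq0$, the $\tau_k$ converge, and their limit $\tau$ is not real because $A$ is injective.

By \eqref{tau}, $A$ maps each $\C u_j$ onto a complex line preserving orientation. Hence it maps $P$ onto a complex plane $P'$ preserving orientation. Since $A$ also preserves the orientation of $\C^3$, the induced map $\hat A\colon\C^3/P\to\C^3/P'$ preserves orientation.

Suppose that $g_p$ is not invertible. Then $\lambda\circ g_p=0$ for some complex-linear form $\lambda\ne0$. By \eqref{g}, this means that
\begin{equation}\label{anti}
\lambda(A(iu))=-i\,\lambda(A(u))\quad\text{for all }u\in\C^3.
\end{equation}
As $\tau\neq-i$ in \eqref{tau}, we get $\lambda(A(u_1))=\lambda(A(u_2))=0$. So $\lambda$ is a complex coordinate on $\C^3/P'$, and \eqref{anti} says that $\hat A$ is antilinear. An antilinear isomorphism of complex lines reverses orientation, which is a contradiction.\qed

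\subsection{Proof of Proposition \ref{extension}}
The set $C$ is a finite union of submanifolds of real codimension at least four, so paths and discs in general position avoid it. Therefore $B\setminus C$ is connected and simply connected for every coordinate ball $B\subset U$.

Cover $C$ by finitely many coordinate balls $B_j\subset U$, and choose a continuous frame $e_j$ of $\Lambda$ over each $B_j$. By simple connectedness, $\theta=\exp(h_j)\,e_j$ for a continuous function $h_j\colon B_j\setminus C\to\C$. Take continuous functions $\rho_j$, with compact support in $B_j$, such that $\sum\rho_j=1$ near $C$. On $U\setminus C$ put
\[
\tilde\theta=\exp\Big(-\sum_j\rho_jh_j\Big)\,\theta .
\]
This section is continuous and nowhere zero, and it agrees with $\theta$ outside the union of the supports of the $\rho_j$. Since $U\setminus C$ is dense, it only remains to extend $\tilde\theta$ continuously and without zeros near each point $p\in C$.

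Let $W$ be a small ball around $p$. We may assume that $\sum\rho_j=1$ on $W$, and that $W\subset B_j$ for every $j$ such that $\rho_j$ is not identically zero on $W$. From now on $j$ runs over these indices, and $m$ is one of them. Write $e_m=\exp(f_j)\,e_j$ with $f_j$ continuous on all of $W$. On the connected set $W\setminus C$, the function $h_j-h_m-f_j$ is continuous with values in $2\pi i\Z$, so it is constant. After adding this constant to $f_j$, we have $h_j=h_m+f_j$. Consequently
\[
\tilde\theta=\exp\Big(-\sum_j\rho_jf_j\Big)\,e_m\quad\text{on }W\setminus C,
\]
and the right-hand side is continuous and nowhere zero on $W$.\qed

\end{document}
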